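\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.1in,top=1in,right=1.1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gh}{gh}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\wt}{\widetilde}

\title{Failure of Bertini Theorems for Quasi-$F$-Singularities}
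\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong $F$-regularity and $F$-purity pass to general hyperplane sections. Quasi-$F$-regularity and quasi-$F$-splitting generalize these two conditions by means of Witt vectors. It is shown here that neither generalization satisfies a Bertini theorem, in any positive characteristic. The failure already occurs for Witt vectors of length two, and no choice of projective embedding repairs it.
\end{abstract}

\maketitle

\section{Introduction}

A class of singularities can be studied by induction on dimension when it is stable under general hyperplane sections. In characteristic $p>0$, Schwede and Zhang \cite{SZ} proved this stability for strongly $F$-regular and for $F$-pure singularities. Those classes are sometimes too small for birational geometry, since they omit certain klt surface singularities when $p\le 5$. Yobuko's quasi-$F$-splitting \cite{Yob} and the quasi-$F$-regularity of Tanaka, Witaszek and Yobuko \cite{TWY} enlarge them enough to include every klt surface \cite{KTT1,KTT3}. Both notions depend on a length $n$ of Witt vectors, and $n=1$ gives back the classical ones.

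Whether the theorem of Schwede and Zhang extends beyond $n=1$ appears to have been open. Theorem~\ref{thm:proj} settles this in the negative. Throughout, $k$ is an arbitrary algebraically closed field of characteristic $p>0$.

\begin{theorem*}
There is a normal $\Q$-Gorenstein projective variety $X$ over $k$, of dimension $\max\{3,p\}$ and with $2$-quasi-$F$-regular singularities, with the following property. In every projective embedding of $X$, a general hyperplane section has a point at which it is neither quasi-$F$-split nor log canonical.
\end{theorem*}

Consequently Bertini's theorem fails for every property lying between quasi-$F$-regularity and quasi-$F$-splitting. These include quasi-$+$-regularity, quasi-$F^\infty$-splitting and its uniform version \cite{TWY}. For $\Q$-Gorenstein threefolds the answer is complete: quasi-$F$-regularity satisfies Bertini's theorem exactly when $p\geq5$ (Corollary~\ref{cor:three}).

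The loss of quasi-$F$-splitting need not be visible in discrepancies. It also occurs in smooth families, by Theorem~\ref{thm:klt} and Corollary~\ref{cor:family}.

\begin{theorem*}
There is an affine variety over $k$ with $2$-quasi-$F$-regular singularities whose general hyperplane sections are klt but not quasi-$F$-split. There is also a smooth family of Fano hypersurfaces over a smooth affine curve whose total space is $2$-quasi-$F$-split, while no closed fiber is quasi-$F$-split.
\end{theorem*}

The dimensions of these examples grow with $p$. In Theorem~\ref{thm:four} it is shown that, for every $p$, a general hyperplane section can raise the quasi-$F$-split height of a four-dimensional hypersurface.

\section{Background and Motivation}

\subsection{Quasi-$F$-Singularities}

Write $F$, $V$ and $[\,\cdot\,]$ for the Frobenius, Verschiebung and Teichm\"uller maps on Witt vectors, and $\res\colon W_n\OO_X\to\OO_X$ for the restriction.

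\begin{definition}[\cite{Yob}]
A scheme $X$ of characteristic $p$ is \emph{$n$-quasi-$F$-split} if there is a $W_n\OO_X$-linear map $F_*W_n\OO_X\to\OO_X$ sending $1$ to $1$. The least such $n$ is the \emph{height} of $X$, and $X$ is \emph{quasi-$F$-split} if its height is finite.
\end{definition}

An equivalent condition is that the map of $\OO_X$-modules
$$\OO_X\to Q_{X,n}:=F_*(W_n\OO_X/p),\qquad a\mapsto[a^p],$$
splits. For $F$-finite Noetherian schemes, $Q_{X,n}$ commutes with localization, completion and \'etale base change, so these operations preserve $n$-quasi-$F$-splitting \cite{KTT1,KTY1}.

For quasi-$F$-regularity we use the formulation by local cohomology. Let $(A,\m)$ be the local ring of a normal variety of dimension $\delta$ at a closed point. For a $\Q$-divisor $D$, let $W_nA(D)$ consist of the Witt vectors $(a_0,\dots,a_{n-1})$ with $a_i\in A(p^iD)$.

\begin{definition}[\cite{TWY}]\label{def:qfr}
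The ring $A$ is \emph{$n$-quasi-$F$-regular} if for each $0\ne c\in A$ there is a rational $\epsilon>0$ with $\lfloor\epsilon\Div c\rfloor=0$ such that, for $D=K_A+\epsilon\Div c$ and all $e\gg0$, the kernel of
$$F^e\colon H^\delta_\m(W_nA(D))\to H^\delta_\m(W_nA(p^eD))$$
is sent to zero by $\res\colon H^\delta_\m(W_nA(D))\to H^\delta_\m(A(D))$. It is \emph{quasi-$F$-regular} if this holds for some $n$.
\end{definition}

A variety has $n$-quasi-$F$-regular singularities if its local rings at closed points satisfy this condition. Strongly $F$-regular rings are $n$-quasi-$F$-regular for every $n$, and $n$-quasi-$F$-regular rings are $n$-quasi-$F$-split. The following facts about tame quotients are standard; compare \cite{KTT1,TWY}.

\begin{lemma}\label{lem:quot}
Let $B$ be the local ring at a closed point of a $k$-scheme of finite type, with depth at least $2$. Suppose that $\mu_r$, with $p\nmid r$, acts on $B$ and acts freely on the punctured spectrum. Put $A=B^{\mu_r}$.
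\begin{enumerate}
\item If $A$ is quasi-$F$-split, so is $B$.
\item If $B$ is normal and $n$-quasi-$F$-regular, so is $A$.
\item If $B$ is normal and Gorenstein, then $A$ is $\Q$-Gorenstein, and $A$ is klt (respectively log canonical) if and only if $B$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map. It is \'etale on the punctured spectrum $U$ of $B$.

(1) A splitting for $A$ pulls back to a splitting $Q_{U,n}\to\OO_U$. The composite $Q_{B,n}\to\Gamma(U,Q_{U,n})\to\Gamma(U,\OO_U)=B$ is then a splitting for $B$.

(2) Take $K_B=\pi^*K_A$. Since $A(D)$ is a direct summand of $B(\pi^*D)$, its local cohomology injects into that of $B(\pi^*D)$. The inclusions $W_nA(p^eD)\subseteq W_nB(p^e\pi^*D)$ commute with $F$ and $\res$, so the condition of Definition~\ref{def:qfr} descends.

(3) This is \cite[2.41--2.43]{Kol}, applied to a Galois cover of degree prime to $p$.
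\end{proof}

\subsection{Trace Maps and Test Ideals}

Let $S$ be a polynomial or power series ring over $k$. Let $\wt S$ be the corresponding ring over $W(k)$, with the lift $\phi$ of Frobenius that raises each variable to its $p$-th power. Define the $\phi^{-1}$-linear map $\wt\Phi\colon\wt S\to\wt S$ on monomials by
$$\wt\Phi\Big(\prod_i x_i^{\alpha_i}\Big)=\begin{cases}\prod_i x_i^{\lfloor\alpha_i/p\rfloor}&\text{if every }\alpha_i\equiv-1\pmod p,\\ 0&\text{otherwise.}\end{cases}$$
Its reduction modulo $p$ is denoted by $\Phi$. A tilde on an element of $S$ denotes a lift to $\wt S$.

Suppose that $S$ is a polynomial ring and $R=S/(f)$. The formula $C(b)=\Phi(f^{p-1}b)$ defines an $R$-linear map $C\colon F_*R\to R$, and $C^e(b)=\Phi^e(f^{p^e-1}b)$. When $R$ is a normal domain, its test ideal $\tau$ is the smallest non-zero ideal with $C(\tau)\subseteq\tau$. It satisfies $C(\tau)=\tau$, and it contains all partial derivatives of $f$ \cite[\S3]{HH}.

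\begin{lemma}\label{lem:tau}
Let $R=S/(f)$ be a normal domain and $0\neq c\in R$. For every sufficiently large $e_0$ and all $e\geq e_0$, one has $\tau=C^e(c^{p^{e-e_0}}\tau)$.
\end{lemma}

\begin{proof}
The ideals $C^e(c\tau)$ ascend, because $C^{e+1}(c\tau)\supseteq C^{e+1}(c^p\tau)=C^e(c\tau)$. Their stable value is a non-zero $C$-stable ideal contained in $\tau$, so it equals $\tau$. Hence $\tau=C^{e_0}(c\,C^{e-e_0}(\tau))=C^e(c^{p^{e-e_0}}\tau)$.
\end{proof}

Heights of hypersurfaces are computed by a criterion of Kawakami, Takamatsu and Yoshikawa. Put $\Delta(f)=(\wt f^{\,p}-\phi(\wt f))/p \bmod p$. Changing the lift changes $\Delta(f)$ by a $p$-th power, which does not affect the ideals below.

\begin{theorem}[{\cite[Theorem A and \S4]{KTY1}; see \cite[\S2]{TY} for this form}]\label{thm:fedder}
Let $S$ be a power series ring over $k$ with maximal ideal $\m$, and let $0\neq f\in\m$. Put $\theta(b)=f^{p-2}\Phi(\Delta(f)b)$, and define an ascending chain of ideals by
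$$I_1=(f^{p-1}),\qquad I_{n+1}=\theta(I_n\cap\ker\Phi)+I_1.$$
The height of $S/(f)$ is $\inf\{n\mid I_n\not\subseteq\m^{[p]}\}$. If $f$ is a homogeneous polynomial in at least three variables, this is also the height of the projective hypersurface defined by $f$.
\end{theorem}

\subsection{Known Bertini Theorems}

The statement under examination is the following one.

\begin{theorem}[\cite{SZ}]
If a quasi-projective variety over $k$ has strongly $F$-regular (respectively $F$-pure) singularities, then so does a general hyperplane section.
\end{theorem}

The same conclusion holds for singularities that are both $F$-rational and $F$-pure \cite{DPS}. In dimension three there is also a theorem of Sato.

\begin{theorem}[\cite{Sat}]\label{thm:sato}
Let $p>3$. If a quasi-projective threefold over $k$ is klt (respectively log canonical), then so is a general hyperplane section.
\end{theorem}

On the negative side, Bydlon showed that test ideals need not restrict to general hyperplanes \cite{Byd}. Polstra and Simpson disproved Bertini's theorem for $F$-rationality in characteristic $2$ \cite{PS}, building on \cite{QSS}. Their example is a Veronese subring of a family of hypersurfaces with inseparable behavior, and that way of building a variety is used again in Section~\ref{sec:ex}.

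For quasi-$F$-splitting, the closest earlier example is the wild conic bundle in characteristic $2$ studied in \cite{KTY2}. It is $2$-quasi-$F$-split and has non-reduced fibers. Its fibers are not hyperplane sections, however, and its total space is smooth, so it does not contradict a Bertini theorem.

\section{Computation of Quasi-$F$-Splittings for Hypersurfaces}

Two criteria are needed, one for the ambient variety and one for its sections. The first is a variant for length two of the criteria in \cite{KTY1} and \cite{Yos}. A direct proof is included.

\begin{proposition}\label{prop:split}
Let $S$ be a polynomial ring over $k$, let $R=S/(f)$, and let $G\in S$ satisfy $\Phi(Gf^{p-1})=0$. Then
$$\gamma=\tfrac1p\,\wt\Phi^2\big(\wt G\,\wt f^{\,p^2-1}\big)\bmod p$$
is an element of $S$, and the following hold.
\begin{enumerate}
\item There is a $W_2R$-linear map $\psi\colon F_*W_2R\to R$ with $\psi(1)=\gamma$ and $\psi(Vb)=C^2(Gb)$. In particular $R[1/\gamma]$ is $2$-quasi-$F$-split.
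\item Suppose that $R$ is a normal domain and that $G\in\tau$. If $\m$ is a maximal ideal such that $\gamma\notin\m$ and $R_\m$ is not $F$-pure, then $R_\m$ is $2$-quasi-$F$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ghost map
$$\gh\colon W_2S\to\wt S/p^2,\qquad(a_0,a_1)\mapsto\wt a_0^{\,p}+p\wt a_1,$$
is a ring homomorphism with $\gh\circ F=\phi\circ\gh$. For $a=(a_0,a_1)$ we have
$$\Phi(Gf^{p^2-1}a_0^p)=f^{p-1}a_0\,\Phi(Gf^{p-1})=0.$$
Therefore
$$\rho(a)=\tfrac1p\,\wt\Phi\big(\wt G\,\wt f^{\,p^2-1}\gh(a)\big)\bmod p$$
defines an additive map $W_2S\to S$. For $b=(b_0,b_1)$ it satisfies $\rho(F(b)a)=b_0^p\rho(a)$. Thus $\psi=\Phi\circ\rho$ is a $W_2S$-linear map $F_*W_2S\to S$. Its values on $1$ and on $V(s)$ are $\gamma$ and $\Phi^2(Gf^{p^2-1}s)$.

It remains to see that $\psi$ descends to $R$. The kernel of $W_2S\to W_2R$ is generated additively by the elements $V(fs)$ and $[fs]$. For the former, $\psi(V(fs))=f\,\Phi^2(Gs)$. For the latter, the congruence $\wt f^{\,p^2}\equiv\phi(\wt f^{\,p})\pmod{p^2}$ gives
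$$\wt\Phi\big(\wt G\,\wt f^{\,p^2-1}\wt f^{\,p}\,\wt s^{\,p}\big)\equiv\wt f^{\,p}\cdot\wt\Phi\big(\wt G\,\wt f^{\,p-1}\wt s^{\,p}\big)\pmod{p^2}.$$
The last factor is divisible by $p$. Hence $\rho([fs])\in(f^p)$, and so $\psi([fs])\in(f)$.

(2) Put $A=R_\m$, $\delta=\dim A$ and $M=H^\delta_\m(A)$, and take $K_A=0$. Since $A$ is Cohen--Macaulay, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to M\xrightarrow{V}H^\delta_\m(W_2A)\xrightarrow{\res}M\to0.\tag{$\star$}
\end{equation}
Let $0\neq c\in R$. Choose $e_0$ as in Lemma~\ref{lem:tau}, with $p^{e_0}$ larger than every coefficient of $\Div c$, and set $D=p^{-e_0-2}\Div c$. Fix $e\geq e_0+2$ and put $\nu=p^{e-e_0-2}$. Then $W_2A(D)=W_2A$ and $W_2A(p^eD)=[c^{-\nu}]W_2A$. So we must show that the submodule
$$M'=\{\res\xi\mid\xi\in H^\delta_\m(W_2A),\ [c^\nu]F^e\xi=0\}\subseteq M$$
is zero.

Suppose not. Then $M'$ contains a generator $\eta=\res\xi$ of the one-dimensional socle of $M$, with $[c^\nu]F^e\xi=0$. As $A$ is Gorenstein and not $F$-pure, Frobenius on $M$ has a non-zero kernel, and so $F\eta=0$. By \eqref{eq:ses}, $F\xi=V\zeta$ for some $\zeta\in M$. Now
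$$0=[c^\nu]F^{e-1}V\zeta=V(c^{p\nu}F^{e-1}\zeta),$$
whence $c^{p\nu}F^{e-1}\zeta=0$.

By Lemma~\ref{lem:tau} we can write $G=C^{e-1}(c^{p\nu}G')$ in $R$. Passing to local cohomology gives $G\zeta=C^{e-1}(G'c^{p\nu}F^{e-1}\zeta)=0$. Finally $\psi\circ F=\gamma\cdot\res$, so
$$\gamma\eta=\psi(F\xi)=\psi(V\zeta)=C^2(G\zeta)=0.$$
This is impossible, because $\gamma$ is a unit of $A$.
\end{proof}

The second criterion rules out all heights at once. Its hypotheses are unaffected by adding $\m^{[p^3]}$ to $\fa$, which is what makes it applicable to hyperplane sections.

\begin{proposition}\label{prop:nonsplit}
Let $(S,\m)$ be a power series ring over $k$, and let $\fa$ be a monomial ideal with
$$\fa^{p-1}\subseteq\m^{[p]},\qquad\fa^{p^2-1}\subseteq\m^{[p^2]},\qquad\fa^{p^3-2}\subseteq\m^{[p^3]}.$$
Then $S/(f)$ is not quasi-$F$-split for any $0\neq f\in\fa$.
\end{proposition}

\begin{proof}
Lifting $f$ monomial by monomial gives $\Delta(f)\in\fa^p$. In the notation of Theorem~\ref{thm:fedder}, every $I_n$ lies in $(f^{p-2})\subseteq\fa^{p-2}$. Since $\theta(b)=\Phi(f^{p(p-2)}\Delta(f)b)$, we also have $I_{n+1}\subseteq\Phi(\fa^{p^2-p}I_n)+\fa^{p-1}$. Applying this twice,
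\begin{align*}
I_{n+1}&\subseteq\Phi(\fa^{p^2-2})+\fa^{p-1},\\
I_{n+2}&\subseteq\Phi^2(\fa^{p^3-2})+\Phi(\fa^{p^2-1})+\fa^{p-1}\subseteq\m^{[p]}.
\end{align*}
This holds for every $n\geq1$, and the chain ascends, so the height is infinite.
\end{proof}

\section{Examples and Counterexamples}\label{sec:ex}

Set
$$g=z_1^d+\dots+z_m^d,\qquad(d,m)=\begin{cases}(p-1,\,p-2)&\text{if $p$ is odd},\\(3,\,1)&\text{if }p=2.\end{cases}$$
In both cases $p\nmid d$ and $d+pm=pd-1$. Two hypersurfaces $R=k[t,\bx]/(f)$ will be treated together. Here $\bx$ stands for all variables other than $t$, and $L=V(\bx)$ is the $t$-axis. Both rings are graded with $\deg t=0$.

\smallskip
\noindent\textbf{Case I.} Take $\deg y_0=\deg y_1=d$, $\deg z_i=p$ and
$$f=y_0^p+ty_1^p+g.$$
The singular locus is $L$. To keep the notation uniform, put $v=w=1$.

\smallskip
\noindent\textbf{Case II.} Let $N=p^3+1$, and let $v=v_1\cdots v_{N-p}$ and $w=w_1\cdots w_{N-d}$ be products of new variables. Give every variable in $\bx$ degree $1$, and take
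$$f=v(y_0^p+ty_1^p)+wg+\lambda\sum_{x\in\bx}x^N.$$
The Fermat hypersurface of degree $N$ is smooth, so $\lambda\in k^\times$ can be chosen such that $f(0,\bx)$ defines a smooth projective hypersurface. Let $U\subseteq\A^1$ be the non-empty open set of values of $t$ with this property. The number $\ell$ of variables in $\bx$ is $2N+2+m-p-d$, which exceeds $N$.

\smallskip
In both cases $f$ is linear in $t$ with coprime coefficients, so $R$ is a domain. It is also normal. This is clear in Case I. In Case II, the singular locus away from $L$ lies over the finite set $\A^1\setminus U$ and inside $V(\partial f/\partial t)=V(vy_1)$. No variable divides any $f(a,\bx)$, so this locus has codimension at least $2$.

\begin{lemma}\label{lem:regular}
In both cases, $R$ is $2$-quasi-$F$-regular at every closed point of $L$. Moreover there is a $W_2R$-linear map $\psi\colon F_*W_2R\to R$ such that $\psi(1)$ is a non-zero constant modulo $(\bx)$.
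\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:split}, with the evident lifts, to the monomial
$$G=t^{p^2-p}\,(y_0y_1z_2\cdots z_m)^{p-1}\,v^{(p-1)^2}w^{2p-2}.$$
There are four hypotheses to check.

\smallskip
\emph{$\Phi(Gf^{p-1})=0$.} The only term of $Gf^{p-1}$ whose exponent of $t$ is $-1$ modulo $p$ is $G(tvy_1^p)^{p-1}$. It does not involve $z_1$, so $\Phi$ kills it.

\smallskip
\emph{$\gamma$ is a non-zero constant modulo $(\bx)$.} Only the terms of $\wt G\wt f^{\,p^2-1}$ in which every variable of $\bx$ has exponent exactly $p^2-1$ contribute. Such a term uses none of the summands $x^N$. The exponents of $y_0$, $y_1$ and the $z_i$ then force the summands
$$vy_0^p,\quad tvy_1^p,\quad wz_1^d,\quad wz_2^d,\ \dots,\ wz_m^d$$
to occur with respective multiplicities $p-1$, $p-1$, $(p^2-1)/d$, $p,\dots,p$. These add up to $p^2-1$. The resulting exponents of $t$ and of the variables in $v$ and $w$ are also $p^2-1$. The coefficient of this term is $6$ when $p=2$, and it is
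$$\frac{(p^2-1)!}{((p-1)!)^2\,(p+1)!\,(p!)^{p-3}}$$
when $p$ is odd. The latter has $p$-adic valuation $(p-1)-1-(p-3)=1$. In either case the coefficient is $p$ times a unit.

\smallskip
\emph{$G\in\tau$.} Consider the monomial
$$M_0=vy_0^p\prod_{i=1}^{p-2}(wz_i^d),$$
where the product is empty for $p=2$. We claim that any product of $p-1$ summands of $f$ whose exponents agree with those of $M_0$ modulo $p$ consists of exactly these factors.

In Case II, each of $v$ and $w$ has at least $p$ variables, so each contains a variable $x$ for which $x^N$ is not among the factors. The exponents of these two variables show that exactly one factor is $vy_0^p$ or $tvy_1^p$, and that exactly $p-2$ factors come from $wg$. This leaves no room for any $x^N$. In both cases the exponents of $t$ and of the $z_i$ now determine all the multiplicities, since $p\nmid d$. The claim follows.

Let $M_1$ be the monomial with exponents less than $p$ for which all exponents of $M_1vy_1^pM_0$ are $-1$ modulo $p$. By the claim,
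$$C(M_1vy_1^p)=(p-1)!\cdot y_0y_1v^{\lfloor2/p\rfloor}.$$
Since $vy_1^p=\partial f/\partial t$ lies in $\tau$, so does $vy_0y_1$. This monomial divides $G$.

\smallskip
\emph{$R$ is not $F$-pure at any point of $L$.} We have $f\equiv wg$ modulo $(\bx)^{[p]}$. For odd $p$, each term of $g^{p-1}$ uses one of the $p-2$ summands of $g$ twice, and so lies in $(\bx)^{[p]}$. For $p=2$, already $g\in(\bx)^{[2]}$. Thus $f^{p-1}\in(\bx)^{[p]}$, and Fedder's criterion applies.
\end{proof}

The first step of this proof relied on $t$ being a variable. Once $t$ is close enough to a constant, no splitting of any length survives.

\begin{lemma}\label{lem:nonsplit}
Let $\m$ be the maximal ideal of $k[[\bx]]$, let $a\in k$, and let $\varphi\in k[[\bx]]$ satisfy $\varphi\equiv a\pmod{\m^{[p^3]}}$. In both cases, $k[[\bx]]/(f(\varphi,\bx))$ is not quasi-$F$-split.
\end{lemma}

\begin{proof}
Replace the coordinate $y_0$ by $y=y_0+a^{1/p}y_1$. Then $f(\varphi,\bx)$ is a non-zero element of the monomial ideal
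$$\fa=(y^p,z_1^d,\dots,z_m^d)+\m^{[p^3]}.$$
For $q=p,p^2,p^3$, a product of generators of $\fa$ that lies outside $\m^{[q]}$ has at most
$$\frac qp-1+m\Big\lfloor\frac{q-1}d\Big\rfloor$$
factors. These three bounds are $p-2$, $p^2-3$ and $p^3-p-3$ for odd $p$. They are $0$, $2$ and $5$ for $p=2$. In all cases they are smaller than $p-1$, $p^2-1$ and $p^3-2$ respectively, so Proposition~\ref{prop:nonsplit} applies.
\end{proof}

On a general hyperplane section of $\Spec R$, the function $t$ is constant only modulo $\m$. Passing to a Veronese subring improves this. Fix an integer $r$ prime to $pd$ with $r>p^4\sum_{x\in\bx}\deg x$, and put
$$X_0=\Spec R^{(r)}=(\Spec R)/\mu_r.$$
The action of $\mu_r$ is free away from $L$. Let $\Gamma\cong\A^1$ be the image of $L$ in $X_0$.

\begin{proposition}\label{prop:local}
In both cases, $X_0$ is $\Q$-Gorenstein and is $2$-quasi-$F$-regular at the closed points of $\Gamma$. Let $H$ be an effective Cartier divisor on $X_0$ meeting $\Gamma$ transversally at the point $P$ where $t=a$. Then:
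\begin{enumerate}
\item the preimage $H'\subseteq\Spec R$ of $H$ has completed local ring $k[[\bx]]/(f(\varphi,\bx))$ at the point over $P$, for some $\varphi\equiv a\pmod{\m^{[p^4]}}$;
\item $\OO_{H,P}$ is not quasi-$F$-split.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:regular} and~\ref{lem:quot}.

A non-constant invariant monomial in $\bx$ has degree at least $r$, so one of its exponents is at least $p^4$. Hence a local equation of $H$ lifts to a polynomial
$$h=h_0(t)+h_1(t,\bx),\qquad h_1\in(\bx)^{[p^4]}.$$
Transversality says that $h_0$ has a simple zero at $a$. Solving $h=0$ for $t$ gives (1).

The local ring of $H'$ over $P$ is Cohen--Macaulay of dimension at least $2$, and its ring of invariants is $\OO_{H,P}$. By (1) and Lemma~\ref{lem:nonsplit} it is not quasi-$F$-split. Now (2) follows from Lemma~\ref{lem:quot}(1).
\end{proof}

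Case I can be compactified without introducing worse singularities.

\begin{theorem}\label{thm:proj}
There is a normal $\Q$-Gorenstein projective variety $X$ of dimension $\max\{3,p\}$, with $2$-quasi-$F$-regular singularities, such that a general hyperplane section in any projective embedding has a point at which it is neither quasi-$F$-split nor log canonical.
\end{theorem}

\begin{proof}
Work in Case I, and put $\sigma=d-p\in\{\pm1\}$. The substitution
$$t'=t^{-1},\qquad y_0'=t^{-\sigma}y_1,\qquad y_1'=t^{-\sigma}y_0,\qquad z_i'=t^{-\sigma}z_i$$
satisfies $f(t',\bx')=t^{-d\sigma}f(t,\bx)$, because $d\sigma=p\sigma+1$. It therefore glues two copies of $R$ to a sheaf $\mathcal R$ of finitely generated graded algebras on $\PP^1$. With a new variable $T$ of degree $r$, set
$$X=\Proj_{\PP^1}\mathcal R[T].$$
This is a normal projective variety of dimension $m+2=\max\{3,p\}$.

The open set $D_+(T)$ is a union of two copies of $X_0$, and the two copies of $\Gamma$ form a closed curve $\overline\Gamma\cong\PP^1$. Over each chart of $\PP^1$, the complement of $\overline\Gamma$ is covered by the spectra of the degree zero parts of the regular rings $R[T][1/x]$, for $x\in\bx$. These degree zero parts are direct summands of regular rings, so they are strongly $F$-regular. They are also $\Q$-factorial, since they are quotients of smooth varieties by $\mathbb G_m$ acting with finite stabilizers. By Proposition~\ref{prop:local}, $X$ is $\Q$-Gorenstein with $2$-quasi-$F$-regular singularities.

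Fix an embedding of $X$ and a general hyperplane section $H$. It meets $\overline\Gamma$ transversally at some point $P\in\Gamma$, so it is not quasi-$F$-split at $P$. Since $X_0\setminus\Gamma$ is smooth, $H$ is smooth in a punctured neighborhood of $P$. Thus $H'$ is normal and Gorenstein at the point over $P$. By Lemma~\ref{lem:quot}(3), it remains to show that $H'$ is not log canonical there.

Near this point, $H'$ is the divisor of $f$ in the smooth hypersurface $V(h)$. On $V(h)$ the functions $y=y_0+a^{1/p}y_1$, $y_1$ and $z_i$ are local parameters, and $t-a\in\m^{[p^4]}$. Make the birational substitution
$$y_1=s,\qquad y=s^{2d}Y,\qquad z_i=s^{2p}Z_i.$$
As $p^4+p>2pd$, we obtain
$$f=y^p+g(z)+(t-a)y_1^p=s^{2pd}f_1,\qquad f_1\equiv Y^p+g(Z)\pmod s.$$
The hypersurface $Y^p+g(Z)=0$ is smooth where $Z\neq0$. Hence $V(f_1)$ is smooth at the generic point of its divisor $s=0$, and $s$ is a uniformizer there. The Jacobian determinant of the substitution is $\pm s^{2d+2pm}$. By adjunction, this divisor has discrepancy
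$$2d+2pm-2pd=-2$$
over $H'$. So $H'$ is not log canonical.
\end{proof}

\begin{corollary}[Dimension 3]\label{cor:three}
Quasi-$F$-regularity of singularities passes to general hyperplane sections of all $\Q$-Gorenstein quasi-projective threefolds over $k$ if and only if $p\geq5$.
\end{corollary}

\begin{proof}
For $p\le3$, use Theorem~\ref{thm:proj}. Let $p\geq5$. A $\Q$-Gorenstein quasi-$F$-regular singularity is klt \cite{KTT3}, so a general hyperplane section is klt by Theorem~\ref{thm:sato}. Klt surface singularities over $k$ are quasi-$F$-regular \cite{TWY,KTT3}.
\end{proof}

In Case II the hyperplane sections remain klt.

\begin{theorem}\label{thm:klt}
There is a $\Q$-Gorenstein affine variety $X$ with $2$-quasi-$F$-regular singularities such that, for every locally closed embedding in a projective space, a general hyperplane section is klt and has a local ring that is not quasi-$F$-split.
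\end{theorem}

\begin{proof}
Work in Case II, and let $X$ be the part of $X_0$ over $U$. It is smooth away from $\Gamma$, so it has $2$-quasi-$F$-regular singularities by Proposition~\ref{prop:local}. A general hyperplane section $H$ is smooth away from $\Gamma$, and meets $\Gamma$ transversally in a non-empty finite set. At each such point $P$, it is not quasi-$F$-split.

By Proposition~\ref{prop:local}(1), the tangent cone of $H'$ over $P$ is defined by $f(a,\bx)$ for some $a\in U$. This is the cone over a smooth hypersurface of degree $N$ in $\PP^{\ell-1}$. Blowing up the point therefore gives a log resolution with a single exceptional divisor, of discrepancy $\ell-1-N\geq0$. So $H'$ is klt there, and $H$ is klt at $P$ by Lemma~\ref{lem:quot}(3).
\end{proof}

\begin{corollary}[Smooth families]\label{cor:family}
In Case II, the smooth family of Fano hypersurfaces
$$\mathcal V=V(f)\subseteq U\times\PP^{\ell-1}\longrightarrow U$$
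has $2$-quasi-$F$-split total space, and none of its closed fibers is quasi-$F$-split.
\end{corollary}

\begin{proof}
The statement on fibers follows from Lemma~\ref{lem:nonsplit} with $\varphi=a$ and the last sentence of Theorem~\ref{thm:fedder}. For the total space, localize the map $\psi$ of Lemma~\ref{lem:regular} at each $x\in\bx$, and form the composites
$$F_*W_2(R[1/x]_0)\to F_*W_2(R[1/x])\xrightarrow{\psi}R[1/x]\to R[1/x]_0,$$
where the last arrow is projection to degree zero. They glue to a $W_2\OO_{\mathcal V}$-linear map $F_*W_2\OO_{\mathcal V}\to\OO_{\mathcal V}$ that sends $1$ to a non-zero constant.
\end{proof}

The last example is a hypersurface whose dimension does not depend on $p$. It uses a device from Bydlon's computation of test ideals \cite[\S4]{Byd}. When the relevant terms are already divisible by $(x_1\cdots x_n)^{p-1}$, their leading contribution to the trace sees only the constant term of the hyperplane.

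\begin{theorem}[Dimension 4]\label{thm:four}
There is a normal $2$-quasi-$F$-split fourfold $X$, open in a hypersurface of $\A^5$, whose general hyperplane section has a local ring that is not $2$-quasi-$F$-split.
\end{theorem}

\begin{proof}
Let $E\in k[x,y,z]$ be a cubic form defining a supersingular elliptic curve. Such a curve has height $2$ \cite{Yob,TWY}. By Theorem~\ref{thm:fedder},
$$E^{p-1}\in(x,y,z)^{[p]},\qquad E^{p^2-p-1}\Delta(E)\notin(x,y,z)^{[p^2]}.$$
We draw two consequences, using a homogeneous lift $\wt E$. First,
$$\wt E^{p^2-1}\equiv\wt E^{p-1}\phi(\wt E^{p-1})-p\,E^{p^2-p-1}\Delta(E)\pmod{p^2}.$$
Since $\wt\Phi(\wt E^{p-1})\in pW(k)$, the map $\wt\Phi^2$ sends the first summand into $p^2W(k)$. The second summand is homogeneous of degree $3(p^2-1)$. It follows that $\wt\Phi^2(\wt E^{p^2-1})$ is $p$ times a unit of $W(k)$.

Second, $E^{p-2}\notin(x,y,z)^{[p]}$. So there is a cubic monomial $E'$ such that $(xyz)^{p-1}$ occurs in $E^{p-2}E'$. The coefficient of $(xyz)^{p-1}$ in $(E+sE')^{p-1}$ then has the form $s\,\varepsilon(s)$, where $\varepsilon\in k[s]$ and $\varepsilon(0)\neq0$.

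Now put
$$f=u(E+tu^pE')+x^{p^2},\qquad G=t^{p^2-1}\varepsilon(tu^p)^{p-1}$$
in $k[t,u,x,y,z]$, and expand $Gf^{p-1}$ by the binomial theorem. Each term involving $x^{p^2}$ is a $p$-th power times a polynomial of degree less than $3(p-1)$ in $x,y,z$, so $\Phi$ kills it. The remaining term contributes
$$\Phi\big(t^{p^2}u^{2p-1}\varepsilon(tu^p)^p(xyz)^{p-1}\big),$$
which is zero because all exponents of $t$ are divisible by $p$. Thus Proposition~\ref{prop:split}(1) applies. Modulo $(u,x,y,z)$, the element $\gamma$ is a non-zero multiple of $\frac1p\wt\Phi^2(\wt E^{p^2-1})$. So $\gamma$ vanishes nowhere on the $t$-axis $L$.

Let $X\subseteq V(f)$ be the open neighborhood of $L$ on which $\gamma\neq0$ and the cubic $E+tu^pE'$ is smooth. It is $2$-quasi-$F$-split. It is integral, as $f$ is linear in $t$ with coprime coefficients. At a singular point of $X$ we have $\partial f/\partial u=E+tu^pE'=0$, and hence $x=0$. The derivatives in $x,y,z$ then force either $y=z=0$ or $u=E(0,y,z)=0$. Both loci have dimension $2$, so $X$ is normal.

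A general hyperplane has the form $t=\varphi(u,x,y,z)$, with $\varphi$ of degree one and $a=\varphi(0)\neq0$. Let $\bar f=f(\varphi,u,x,y,z)$, and apply Theorem~\ref{thm:fedder} to $\bar f$ with $\m=(u,x,y,z)$. Since $\bar f\equiv uE\pmod{\m^{[p]}}$, we have $I_1\subseteq\m^{[p]}$.

Suppose that $\Phi(b\bar f^{\,p-1})=0$. The coefficient of $u^{2p-1}(xyz)^{p-1}$ in $b\bar f^{\,p-1}$ must vanish, and it equals $b(0)\,a\,\varepsilon(0)$. Therefore $b\in\m$. As $\bar f\in\m^4$,
$$\theta(b\bar f^{\,p-1})=\Phi\big(b\bar f^{\,p^2-p-1}\Delta(\bar f)\big)\in\Phi\big(\m^{4(p^2-1)+1}\big)\subseteq\Phi(\m^{[p^2]})\subseteq\m^{[p]}.$$
Hence $I_2\subseteq\m^{[p]}$, and the section has height greater than $2$ at the point where it meets $L$.
\end{proof}

\section{Further Questions}

The varieties in Theorems~\ref{thm:proj} and~\ref{thm:klt} are $\Q$-Gorenstein but not Gorenstein. Theorem~\ref{thm:four} shows that the height can increase for Gorenstein varieties too, but it does not show that the height becomes infinite.

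\begin{Question}
If $X$ is Gorenstein with quasi-$F$-split (respectively quasi-$F$-regular) singularities, does a general hyperplane section have the same property, for a possibly larger length of Witt vectors?
\end{Question}

Corollary~\ref{cor:three} also leaves room for a positive statement when the characteristic is large compared with the dimension. By Theorem~\ref{thm:proj} and products with projective spaces, such a statement in dimension $\delta\geq3$ would require at least $p>\delta$.

\begin{Question}
For each $\delta$, is there a bound $p_0(\delta)$ such that quasi-$F$-regularity passes to general hyperplane sections of $\delta$-dimensional varieties whenever $p>p_0(\delta)$?
\end{Question}

\end{document}
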